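\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1:}}

\begin{document}
\title{Attraction sets of vertex-reinforced random walks with super-linear reinforcement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the sets on which a vertex-reinforced random walk with reciprocally summable
weight $w$ can get stuck. We prove that if $\liminf_n n\big(\sum_{i\ge n}1/w(i)\big)^k=0$,
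then on every graph of bounded degree the walk is attracted to at most $k+1$ vertices. This
settles a conjecture of Cotar and Thacker [\textit{Ann. Probab.} (2017)] under a weaker
growth condition, which we show to be sharp.

More precisely, a connected graph on $d\ge3$ vertices is an attraction set for some vertex
weights of order $n^\alpha$, $\alpha>1$, if and only if it is not bipartite, its adjacency
matrix is invertible, and $\alpha\le1+1/(d-2)$. For non-decreasing weights of regular
polynomial growth, only cliques occur. For $w(n)=(n+1)^\alpha$ we find all attraction sets
on all graphs, including at the critical exponents left open on complete graphs by
Bena\"im, Raimond and Schapira [\textit{ALEA} (2013)].
\end{abstract}

\noindent\textbf{AMS subject classification:} 60K35, 60G50, 60J10

\smallskip
\noindent\textit{Key words and phrases:} vertex-reinforced random walk, strong
reinforcement, attraction set, Rubin's construction, transvections

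\section{Introduction}
Throughout, $G$ is a connected, locally finite simple graph with at least two vertices. We
write $u\sim v$ for adjacent vertices and $G[S]$ for the subgraph induced by $S$. A
\textit{clique} is a set of pairwise adjacent vertices. For vectors indexed by vertices,
$a\circ b$ and $a/b$ are the coordinatewise product and quotient, $|a|$ is the Euclidean
norm, $(e_v)$ is the standard basis, and $\one=\sum_ve_v$. The relation $f\asymp g$ means
that $f/g$ stays between two positive constants.

\subsection{Vertex-reinforced random walk}
Give each vertex $v$ a weight function $w_v:\{0,1,\ldots\}\to(0,\infty)$. The
vertex-reinforced random walk $(I_n)$ starts at $I_0=v_0$ and moves according to
\[
\PP(I_{n+1}=v\mid I_0,\ldots,I_n)=\frac{w_v(Z_n(v))\,1_{\{v\sim I_n\}}}{\sum_{u\sim I_n}w_u(Z_n(u))},
\qquad Z_n(v)=\sum_{i=1}^n1_{\{I_i=v\}}.
\]
Its \textit{state} at time $n$ is $(Z_n,I_n)$. The weights are \textit{common} if $w_v$ does
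not depend on $v$. Cotar and Thacker \cite{CT} take $w_v(i)=w(\ell_0^v+i)$ with real initial
weights $\ell_0^v\ge0$. This is the same model, since the $\ell_0^v$ may have distinct
fractional parts. We always assume that the reinforcement is super-linear, that is,
\[
\rho_v(n):=\sum_{i\ge n}\frac1{w_v(i)}<\infty .
\]
Let $G_\infty$ be the set of vertices visited infinitely often, and let $\cL$ be the event
that the walk has finite range. On $\cL$ the set $G_\infty$ is connected, has at least two
vertices, and contains $I_n$ for all large $n$. A finite non-empty set $S$ is an
\textit{attraction set} if $\PP(G_\infty=S)>0$.

For common weights on a graph of bounded degree, $\PP(\cL)=1$ by \cite[Theorem 5.1]{BRS}.
In Lemma \ref{range} we include a short proof of this under the assumption
\begin{equation}\label{U}
\sup_v\rho_v(0)<\infty,\qquad \lim_{n\to\infty}\sup_v\rho_v(n)=0,\qquad
\sup_vw_v(i)<\infty\ \mbox{ for each }i.
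\end{equation}
In \cite[Lemma 3.9]{CT} the same conclusion is stated assuming only
$\sup_v\rho_v(1)<\infty$ and $\sup_vw_v(0)<\infty$. Our theorems describe the walk on $\cL$,
so they can be combined with any of these statements.

\subsection{Main results}
\subsubsection{General weights}
\begin{theorem}\label{size}
Let $k\ge1$ be an integer, and suppose that for every finite set $S$ of vertices
\begin{equation}\label{tail}
\liminf_{n\to\infty}\ n\max_{v\in S}\rho_v(n)^k=0.
\end{equation}
Then $|G_\infty|\le k+1$ a.s.\ on $\cL$. In particular, if $G$ has bounded degree and
(\ref{U}) holds, then $\PP(2\le|G_\infty|\le k+1)=1$.
\end{theorem}

Cotar and Thacker proved attraction to two vertices on graphs of bounded degree when
$\sup_v\sum_ii/w_v(i)<\infty$ and $\sup_vw_v(0)<\infty$ \cite[Theorem 1.2]{CT}. They
conjectured that, for $k\ge2$, the condition $\sup_v\sum_ii^{1/k}/w_v(i)<\infty$ leaves at
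most $k+1$ vertices \cite[Remark 1.3(c)]{CT}. These conditions imply (\ref{tail}), because
$n^{1/k}\rho_v(n)\le\sum_{i\ge n}i^{1/k}/w_v(i)\to0$. Together with their finite range
lemma, Theorem \ref{size} therefore gives the conjecture for every $k$. It is also stronger
than their theorem when $k=1$: for instance, it covers $w(n)\asymp n^2\log\log n$.

Theorem \ref{size} comes from the first of three obstructions.

\begin{theorem}\label{obstr}
If $S$ is an attraction set with $d\ge3$ vertices, then
\begin{itemize}
\item[(a)] $\liminf_{n\to\infty}n\max_{v\in S}\rho_v(n)^{d-2}>0$;
\item[(b)] $G[S]$ is not bipartite;
\item[(c)] the adjacency matrix of $G[S]$ is invertible.
\end{itemize}
\end{theorem}

For weights of order $n^\alpha$, part (a) reads $\alpha\le1+1/(d-2)$. The next theorem shows
that the list is then complete.

\begin{theorem}\label{converse}
Let $G[S]$ be connected and not bipartite, with $d\ge3$ vertices and an invertible adjacency
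matrix. For every $1<\alpha\le1+1/(d-2)$ there are weights with $w_v(n)\asymp(n+1)^\alpha$,
uniformly in $v$, for which $S$ is an attraction set. If $G[S]$ is regular, the weights can
be chosen common.
\end{theorem}

Taking a clique with $d=k+2$ and $\alpha=1+1/k$, we see that (\ref{tail}) cannot be replaced
by boundedness of $n\rho_v(n)^k$, even for common weights.

\begin{cor}\label{two}
We have $|G_\infty|=2$ a.s.\ on $\cL$ if $G$ is bipartite, and also if $G$ is triangle-free
and (\ref{tail}) holds with $k=3$. On the other hand, there is a common weight
$w(n)\asymp(n+1)^{4/3}$ for which the walk on the $5$-cycle visits all five vertices
infinitely often with positive probability.
\end{cor}

Attraction to two vertices on $\mathbb Z$ was obtained for non-decreasing weights in
\cite{V2,BSS}. On bipartite graphs, \cite[Corollary 1.4]{CT} requires either
$\sum_ii^{1/2}/w_v(i)<\infty$ or $\sup_ii/w_v(i)<\infty$. Corollary \ref{two} removes both
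conditions. On triangle-free graphs it lowers the exponent $1/2$ of
\cite[Corollary 1.6]{CT} to the optimal value $1/3$.

\subsubsection{Non-decreasing weights}
The weights that we build for Theorem \ref{converse} oscillate. Except on cliques, this is
unavoidable.

\begin{theorem}\label{clique}
Let $S$ be an attraction set. Suppose that the $w_v$, $v\in S$, are non-decreasing, and that
for some $1<\alpha\le\alpha'$ and $C<\infty$,
\begin{equation}\label{M}
C^{-1}(m/n)^{\alpha}\le\frac{w_v(m)}{w_u(n)}\le C(m/n)^{\alpha'}
\qquad(u,v\in S,\ m\ge n\ge1).
\end{equation}
Then $S$ is a clique.
\end{theorem}

The theorem applies to every common non-decreasing weight that is regularly varying with
index greater than $1$. For these weights it gives attraction to two vertices on all
triangle-free graphs of bounded degree. A dependence on triangles was anticipated in
\cite[Remark 1.3(b)]{CT}.

\begin{theorem}\label{power}
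Let $w_v(n)=(n+1)^\alpha$ for all $v$, with $\alpha>1$. A set of $d\ge2$ vertices is an
attraction set if and only if it is a clique and $(d-2)(\alpha-1)<1$.
\end{theorem}

For complete graphs and $(d-2)(\alpha-1)\ne1$, this is due to Bena\"im, Raimond and Schapira
\cite[Theorem 1.1]{BRS}, and we deduce the ``if'' part from their result. Note that
$w(n)=(n+1)^2$ always leaves two vertices, whereas some common weights of order $n^2$ can
leave three.

\begin{remark}
We do not know whether Theorem \ref{clique} holds for all non-decreasing super-linear
weights. Our proof does not cover $w(n)\asymp n\log^2n$, for example.
\end{remark}

\subsubsection{Strategy of the proof}
We start from the path-independent bound of \cite{CL,CT}, but apply it in continuous time,
where the walk explodes. At time $s$ before the explosion, the clock of each vertex of
$G_\infty$ has at most $s$ left to run. This costs a factor $s$ for each unoccupied vertex,
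however irregular the weights are, and leads to Theorem \ref{obstr}(a).

For Theorem \ref{clique} we measure the difference between two trajectories by the
quadratic form of the inverse adjacency matrix. When the weights are monotone, this quantity
increases with time up to small errors. If the graph is not complete, a perturbation of
bounded cost makes it positive, and the two trajectories cannot both visit every vertex
infinitely often. For Theorem \ref{converse} we use step functions as weights. Raising and
lowering the weights of two neighbours shears the nearby trajectories, and suitable products
of these shears cancel all instabilities.

Section 2 contains the proofs of Theorems \ref{size} and \ref{obstr}, Section 3 those of
Theorems \ref{clique} and \ref{power}, and Section 4 those of Theorem \ref{converse} and
Corollary \ref{two}. An algebraic lemma is proved in the Appendix.

\section{Strongly reinforced walks with general weights}
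We use the vertex version of Rubin's construction \cite{D}; see \cite{T} and
\cite[Section 2]{QT}. Let $(N_v)$ be independent pure birth processes started at $0$, where
$N_v$ jumps from $i$ to $i+1$ at rate $w_v(i)$. Let $R_v(n)$ be the time that $N_v$ spends
in $\{n,n+1,\ldots\}$ before exploding, so that $\EE R_v(n)=\rho_v(n)$.

The continuous-time walk $Y$ starts at $v_0$. The process $N_v$ runs only while $Y$ is at a
neighbour of $v$, and each time it jumps, $Y$ moves to $v$. The jump chain of $Y$ has the
law of $(I_n)$. Let $T$ be the limit of the jump times and $L_v(t)$ the time spent at $v$ up
to $t$. The time left on the clock of $v$ is
\[
r_v(t)=R_v(0)-\sum_{u\sim v}L_u(t)\ge0 .
\]
If $v\in G_\infty$, then $r_v(T)=0$. Given the path up to a time $t<T$ at which the visit
counts are $z$, the $r_v(t)$ are independent and distributed as the $R_v(z_v)$.

\subsection{Analysis on finite graphs}
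Here the walk runs on a finite connected graph $H$ with vertex set $V$, with $d=|V|\ge3$ and
adjacency matrix $A$. Put $\cE=\{G_\infty=V\}$. Every jump to $v$, except possibly the first
step of the walk, directly follows a jump to a neighbour of $v$. Hence
\begin{equation}\label{nb}
Z_n(v)\le1+\sum_{u\sim v}Z_n(u).
\end{equation}

\subsubsection{Bounds for the probabilities of states}
Let $p(z,v)$ be the probability that the walk is ever in the state $(z,v)$. The following is
\cite[Proposition 3.1]{CT}, the vertex analogue of \cite[Proposition 19]{CL}.

\begin{lemma}\label{green}
There is a constant $C$ such that, for all $z$ and $v$,
\[
p(z,v)\le C\,\frac{\sum_{u\sim v}w_u(z_u)}{\prod_{y\ne v}w_y(z_y)}.
\]
\end{lemma}
\begin{proof}
Choose $C$ so that the bound holds for $z=0$, and use induction on $\sum_yz_y$. If $z\ne0$
and $p(z,v)>0$, the previous state was $(z-e_v,u)$ for some $u\sim v$. By the induction
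hypothesis, this $u$ contributes at most $C/\prod_{y\ne u,v}w_y(z_y)$. Now sum over $u$.
\end{proof}

\subsubsection{Attraction sets on finite graphs}
\begin{proposition}\label{finite}
If $\PP(\cE)>0$, then $H$ satisfies (a), (b) and (c) of Theorem \ref{obstr}.
\end{proposition}
\begin{proof}
Write $\bar\rho=\max_v\rho_v$, and note that $0<T\le\sum_vR_v(0)<\infty$.

(a) Fix $n\ge1$ and $s>0$, and put $s'=(d+1)s$. Call a time $t<T$ \textit{late} if the
number of jumps to $Y_t$ made by time $t$ is at most $dn$, and $r_u(t)\le s'$ for all
$u\ne Y_t$. Let $\Lambda$ be the Lebesgue measure of the set of late times.

By Lemma \ref{green}, the expected time spent in the state $(z,v)$ is at most
$C/\prod_{u\ne v}w_u(z_u)$. Therefore
\[
\EE\Lambda\le C\sum_v(dn+1)\prod_{u\ne v}\ \sum_{i\ge0}\frac{\PP(R_u(i)\le s')}{w_u(i)}.
\]
By the Markov property of $N_u$, the last sum is the expected time during which $N_u$ is
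within $s'$ of its explosion. It is thus at most $s'$, and $\EE\Lambda\le C'ns^{d-1}$.

We claim that $\Lambda\ge s$ on the event
\[
\cE\cap\{T\ge s'\}\cap\{R_u(n)\le s\mbox{ for all }u\}.
\]
For each $v$, the times $t$ with $Y_t=v$ and $L_v(T)-L_v(t)\le s$ have measure at most $s$.
Removing these $d$ sets from $[T-s',T)$ leaves measure at least $s$. Let $t$ be a remaining
time and $v=Y_t$. For $u\sim v$ we have $r_u(t)\ge L_v(T)-L_v(t)>s\ge R_u(n)$, so there have
been fewer than $n$ jumps to $u$. By (\ref{nb}) there have been at most $dn$ jumps to $v$.
Moreover, on $\cE$ we have $r_u(t)\le T-t\le s'$ for every $u$. So $t$ is late, which proves
the claim.

Now take $s=K\bar\rho(n)$. Markov's inequality, applied to $\Lambda$ and to the $R_u(n)$,
gives
\[
\PP(\cE)\le C'K^{d-2}\,n\bar\rho(n)^{d-2}+\PP\big(T<(d+1)K\bar\rho(n)\big)+d/K.
\]
If (a) fails, let $n\to\infty$ along a suitable subsequence and then let $K\to\infty$. This
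gives $\PP(\cE)=0$.

(b) Suppose that $H$ is bipartite. For $u\sim v$, Lemma \ref{green} gives
\[
\PP(Z_n=z,\ I_n=v,\ I_{n+1}=u)\le C\prod_{y\ne u,v}\frac1{w_y(z_y)}.
\]
The sum of $Z_n$ over each of the two classes is deterministic, and $u,v$ lie in different
classes. So for fixed $n$ the coordinates $z_y$, $y\ne u,v$, determine $z$. Summing over
them and over $u,v$, we get $\PP(\min_yZ_n(y)\ge m)\le Cd^2\bar\rho(m)^{d-2}$. Letting
$n\to\infty$ and then $m\to\infty$ shows that $\PP(\cE)=0$.

(c) On $\cE$ the vector $(R_v(0))_v$ equals $AL(T)$. Its coordinates are independent and
have densities, so it a.s.\ avoids any given proper subspace. Hence $A$ is onto.
\end{proof}

\subsection{Attraction sets on general graphs}
\begin{lemma}\label{transfer}
Let $G[S]$ be finite and connected, with $|S|\ge2$. Then $S$ is an attraction set if and
only if the walk on $G$ can reach a state $(z,v)$, $v\in S$, with the following property:
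the walk on $G[S]$ started at $v$ with weights $w_u(z_u+\cdot)$ visits every vertex
infinitely often with positive probability.
\end{lemma}
\begin{proof}
Run the two walks from $(z,v)$ with the same birth processes. They agree until the walk on
$G$ leaves $S$. On $\{G_\infty=S\}$ that walk eventually stays in $S$, and there are
countably many states, so the condition is necessary. Conversely, the walk on $G[S]$ has a
finite lifetime $T$. Given that walk, the probability that no process outside $S$ jumps is
at least $e^{-bT}>0$, where $b$ is the total current weight of the outer neighbours of $S$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{obstr} and \ref{size}]
Replacing $w_u$ by $w_u(z_u+\cdot)$ can only decrease $\rho_u$. So Theorem \ref{obstr}
follows from Lemma \ref{transfer} and Proposition \ref{finite}. Under (\ref{tail}), part (a)
excludes each of the countably many finite sets with at least $k+2$ vertices. The last
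assertion of Theorem \ref{size} follows from the next lemma.
\end{proof}

The proof below is a variant of the arguments of Volkov \cite{V1} and of \cite{BRS}.

\begin{lemma}\label{range}
If all degrees of $G$ are at most $D$ and (\ref{U}) holds, then $\PP(\cL)=1$.
\end{lemma}
\begin{proof}
Given $\varepsilon>0$, choose $n\ge1$ with $\sup_v\rho_v(n)\le\varepsilon^2$. Call $v$
\textit{bad} if $R_v(n)>\varepsilon$ or if $N_v$ leaves $0$ within time $D\varepsilon$.
These events are independent and have probability $O(\varepsilon)$. By path counting, we can
fix $\varepsilon$ so that the set of vertices within distance $3$ of a bad vertex a.s.\ has
only finite components.

Call a vertex \textit{heavy} once the walk has jumped to it $n$ times. Call a step
\textit{dangerous} if the walk is at $x$ and, for some $y\sim x$, neither $x$ nor $y$ has a
heavy neighbour. By (\ref{U}), Jensen's inequality and the proof of Lemma \ref{transfer},
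the walk then stays in $\{x,y\}$ forever with probability bounded away from $0$. By L\'evy's
zero-one law, a.s.\ on $\cL^c$ there are finitely many dangerous steps. Let $F$ consist of
$v_0$ and the vertices visited up to the last of them.

Let $y$ be a visited vertex at distance more than $2$ from $F$ and from all bad vertices.
Before first reaching $y$, the walk spends more than $\varepsilon$ at some $x\sim y$. It
spends at most $\varepsilon$ at $x$ after the first neighbour of $x$ becomes heavy. Hence:
\begin{itemize}
\item[(i)] before $y$ is reached, some $x\sim y$ is occupied while $x$ has no heavy neighbour;
\item[(ii)] since that step is not dangerous, $y$ has a heavy neighbour before it is reached.
\end{itemize}
On $\cL^c$ the range is infinite and connected, so it contains a vertex $y$ at distance more
than $3$ from $F$ and from all bad vertices. Then (i) for $y$ contradicts (ii) for $x$.
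\end{proof}

\section{Strongly reinforced walks with non-decreasing weights}
Monotonicity and (\ref{M}) survive the shifts in Lemma \ref{transfer}. We may therefore work
on a finite graph $H$, in the notation of Subsection 2.1, with non-decreasing weights
satisfying (\ref{M}). Put $W=w_{v_0}$, so that $w_v(n)\asymp W(n)$ and
$\rho_v(n)\asymp n/W(n)$ for $n\ge1$.

For $a\in(0,\infty)^V$, the Markov chain with frozen weights $a$ has stationary law
\[
\pi(a)=\frac{a\circ Aa}{h(a)},\qquad h(a)=a\cdot Aa.
\]
We write $a_n=(w_v(Z_n(v)))_v$ for the weights at time $n$.

\subsection{Bounds for the numbers of visits}
\begin{lemma}\label{balance}
There is $\kappa>0$ such that, a.s.\ on $\cE$, $\min_vZ_n(v)\ge\kappa n$ for all large $n$.
\end{lemma}
\begin{proof}
Let $K\ge1$ and $K'>dK$. Start the continuous-time walk from a reachable state $(z,v)$ with
$m=\min_uz_u\ge1$, and suppose that $V$ splits into non-empty sets $B=\{u:z_u\le Km\}$ and
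$U=\{u:z_u\ge K'm\}$. By (\ref{nb}), each vertex of $U$ has a neighbour in $U$. So the
expected total time spent in $U$ is at most
\[
\sum_{u\in U}\rho_u(z_u)\le Cm(K')^{1-\alpha}/W(m).
\]
Until $m$ further jumps to $B$ have been made, the weights on $B$ are at most $C_KW(m)$, and
all weights are at least $W(m)/C$. During this period the walk enters $B$ from $U$ at rate
at most $C_KW(m)$. From $B$ it reaches $U$ within $d$ steps with probability at least
$1/C_K$. The expected number of jumps to $B$ in this period is thus at most
$C_K(1+m(K')^{1-\alpha})$. On $\cE$ that number is $m$. So if $K'=K'(K)$ and $m$ are large,
the conditional probability of $\cE$ is at most $1/2$.

By L\'evy's zero-one law, such states occur only finitely often on $\cE$. Put $K_1=1$ and
$K_{j+1}=K'(K_j)$. By induction on $j$, the $j$th smallest coordinate of $Z_n$ is eventually
at most $K_j\min_vZ_n(v)$. Take $\kappa=1/(dK_d)$.
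\end{proof}

Say that the walk is \textit{balanced} at time $n$ if $\min_vZ_n(v)\ge\kappa n$. Let $\cB_N$
be the event that it is balanced at all times $n\ge N$.

Fix a balanced state at time $N$. Given $m\le N$ and $\beta\in\R^V$ with $|\beta|\le1/2$, the
\textit{tilted} walk from this state uses the weights $\tilde a_n=(\one+\beta)\circ a_n$ for
$N\le n<N+m$, and $\tilde a_n=a_n$ afterwards. The original walk is the case $\beta=0$. The
next estimate uses the Poisson equation, as in \cite{B}. Its constant does not depend on the
state, $N$, $m$ or $\beta$.

\begin{lemma}\label{average}
Let $M=2^jN$ with $j\ge0$, and let $f_n\in\R^V$ be a function of $Z_n$. Suppose that, as
long as the walk is balanced, the supremum and the total variation of $(f_n)_{M\le n\le2M}$
are at most $\Phi$. Then the tilted walk satisfies
\[
\EE\bigg[1_{\cB_N}\max_{M\le l<2M}\Big|\sum_{n=M}^{l}\big(f_n(I_{n+1})-\pi(\tilde a_n)\cdot f_n\big)\Big|^2\bigg]\le CM\Phi^2 .
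\]
\end{lemma}
\begin{proof}
Let $P_n$ be the transition matrix for the weights $\tilde a_n$. Let $g_n$ solve
$g_n-P_ng_n=f_n-(\pi(\tilde a_n)\cdot f_n)\one$ with $\pi(\tilde a_n)\cdot g_n=0$. It is
linear in $f_n$ and smooth in the ratios of the weights. While the walk is balanced, these
ratios stay in a compact subset of $(0,\infty)$. Their total variation on $[M,2M]$ is
bounded, by monotonicity and (\ref{M}). So $g_n$ and $P_ng_n$ have supremum and total
variation at most $C\Phi$. The summand equals
\[
\big[g_n(I_{n+1})-P_ng_n(I_n)\big]+\big[P_ng_n(I_n)-P_ng_n(I_{n+1})\big].
\]
The second brackets telescope to $O(\Phi)$. The first are martingale differences. Stop them
when balance fails and apply Doob's inequality.
\end{proof}

Put $x_n=(\rho_v(Z_n(v)))_v$. On $\cB_N$ we have
$x_n(v)=\sum_{l\ge n}1_{\{I_{l+1}=v\}}/a_l(v)$. Define $\xi_n$ by
\begin{equation}\label{fluid}
x_n=\sum_{l\ge n}\pi(\tilde a_l)/a_l+\xi_n .
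\end{equation}
Apply Lemma \ref{average} with $f_l=e_v/a_l(v)$ and $\Phi=C/W(M)$. Use Chebyshev's
inequality at a level proportional to $R2^{j/4}\sqrt M/W(M)$ on the $j$th dyadic block.
These levels decay geometrically by (\ref{M}), so summing over the blocks gives
\begin{equation}\label{error}
\PP\Big(\cB_N\cap\Big\{|\xi_n|>R\,(n/N)^{1/4}\frac{\sqrt n}{W(n)}\mbox{ for some }n\ge N\Big\}\Big)\le\frac C{R^2}.
\end{equation}

\subsection{Attraction to cliques}
\begin{proof}[Proof of Theorem \ref{clique}]
Suppose that $\PP(\cE)>0$ and that $H$ is not complete. By Proposition \ref{finite}, $H$ is
not bipartite and $A$ is invertible. The form $h$ vanishes on the plane spanned by $e_u,e_v$
for two non-adjacent vertices, so it is not negative definite on any hyperplane. Hence $A$
has at least two positive eigenvalues, and
\[
Q(x)=x\cdot A^{-1}x
\]
is positive definite on some two-dimensional subspace $\Pi$.

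We will choose $\eta\in(0,1)$ small, then $K\ge1$ large, and then $N$ large. The positive
constants $c,C$, and those in $O(\cdot)$, depend on none of these three parameters.

\step1 \textit{Choice of the starting state.} By Lemma \ref{balance}, $\PP(\cB_{n_0})>0$ for
some $n_0$. By L\'evy's zero-one law and (\ref{error}), there is a path in $\cB_{n_0}$ along
which the conditional probability of $\cB_{n_0}$ tends to $1$ and $\xi_n=o(n/W(n))$. On this
path (\ref{fluid}) gives
\[
Z_{n'}(v)-Z_n(v)\ge c(n'-n)-o(n)\qquad(n\le n'\le2n).
\]
The sum $\sum_v\log a_l(v)$ increases by at most $C$ as $l$ runs through $[n,2n]$. Divide
this interval into $\lceil C/\log(1+\eta)\rceil$ equal parts. On one of them no weight grows
by more than a factor $1+\eta$; let $N$ be its first time. We obtain $\eta'\in(0,1)$,
depending on $\eta$, and arbitrarily large $N$ such that
\begin{equation}\label{flat}
w_v(Z_N(v)+2m)\le(1+\eta)\,w_v(Z_N(v))\quad\mbox{for all }v,\qquad m=\lfloor\eta'N\rfloor .
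\end{equation}
From now on we start the walk at time $N$ from the state of this path. Then $\PP(\cB_N)\to1$
as $N\to\infty$. We call $[N,N+m)$ the \textit{window}.

\step2 \textit{Choice of the tilt.} Put $a=a_N$ and $\sigma=\sqrt N/W(N)$. Choose
$\phi\in\Pi$ with $\phi\cdot a=0$ and $|\phi|=K\sigma$. The linear map
$J_a\beta=\beta\circ Aa+A(a\circ\beta)$ satisfies
\[
(a\circ\beta)\cdot J_a\beta=\sum_{\{u,v\}:\,u\sim v}a(u)a(v)(\beta_u+\beta_v)^2\ge cW(N)^2|\beta|^2,
\]
because $H$ is connected and not bipartite. We can thus solve $mJ_a\beta/h(a)=\phi$, and
\[
|\beta|\le CW(N)|\phi|/m=CK\sqrt N/m .
\]
Each step in the window has a likelihood ratio $1+O(|\beta|)$ with conditional mean $1$. So
the density of the tilted law has second moment at most
$(1+C|\beta|^2)^m\le\exp(CK^2/\eta')$. By the Cauchy--Schwarz inequality, the tilted
probability of $\cB_N$ also tends to $1$.

Fix $R$ so that the right side of (\ref{error}) is at most $1/2$. For large $N$ we can then
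choose one untilted path and one tilted path, both in $\cB_N$ and both satisfying
$|\xi_n|\le R(n/N)^{1/4}\sqrt n/W(n)$ for all $n\ge N$. Primes will refer to the tilted
path. The rest of the proof is deterministic.

\step3 \textit{A common time scale.} For each path let
$\lambda_n=\sum_{l\ge n}1/h(\tilde a_l)\asymp n/W(n)^2$. For
$\lambda_{n+1}<t\le\lambda_n$ put
\[
x(t)=x_n,\qquad q(t)=a_n,\qquad y(t)=A\int_0^tq(s)\,ds .
\]
By (\ref{M}), the indices $n$ that correspond to the same $t$ on the two paths are
comparable. In the window of the tilted path,
\[
\frac{\pi(\tilde a'_l)}{a'_l}=\frac{Aa'_l+J_{a'_l}\beta+O(|\beta|^2W(N))}{h(\tilde a'_l)} .
\]
By (\ref{flat}), the terms involving $\beta$ add up to $\phi+O(\eta|\phi|)$ for large $N$,
and their partial sums are $O(|\phi|)$. So (\ref{fluid}) gives, for both paths,
\begin{equation}\label{close}
|x(t)-y(t)|\le C(n/N)^{1/4}\sqrt n/W(n),
\end{equation}
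except in the window of the tilted path, where the bound is $C|\phi|$. Since $x_N=x'_N$, it
also gives
\begin{equation}\label{start}
y(\lambda_N)-y'(\lambda'_N)=\phi+O(\sigma+\eta|\phi|).
\end{equation}
Let $\delta=y-y'$ and $t_0=\min(\lambda_N,\lambda'_N)$. As $\delta(0)=0$,
\begin{equation}\label{energy}
Q(\delta(t_0))=2\sum_v\int_0^{t_0}\delta_v(t)\big(q_v(t)-q'_v(t)\big)\,dt .
\end{equation}

\step4 \textit{Upper bound for (\ref{energy}).} We have $q_v=\omega_v(x_v)$ and
$q'_v=\omega_v(x'_v)$, where $\omega_v$ is the non-increasing function equal to $w_v(i)$ on
$(\rho_v(i+1),\rho_v(i)]$ for $i\ge Z_N(v)$, and to $a(v)$ further to the right.

Consider an interval $\mathcal I\subset(0,t_0]$ on which the index of the tilted path lies
in $[M,2M)$, $M=2^jN$, and on which $|x-y|$ and $|x'-y'|$ are at most $\varepsilon$. Suppose
that the integrand for $v$ is positive. By monotonicity, $y_v-y'_v$ and $x_v-x'_v$ then have
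opposite signs. Hence $|\delta_v|\le2\varepsilon$, and both $x_v$ and $x'_v$ are within
$3\varepsilon$ of $y'_v$. In all cases, therefore,
\[
\delta_v(q_v-q'_v)\le2\varepsilon\big[\omega_v(y'_v-3\varepsilon)-\omega_v(y'_v+3\varepsilon)\big].
\]
Since $dy'_v/dt\ge cW(M)$, a change of variables gives
\[
\int_{\mathcal I}\delta_v(q_v-q'_v)\,dt\le C\varepsilon^2\,\Omega/W(M),
\]
where $\Omega$ is the oscillation of $\omega_v$ on the $3\varepsilon$-neighbourhood of
$y'_v(\mathcal I)$.

In the window, take $\varepsilon=C|\phi|$. This is $o(m/W(N))$, so (\ref{flat}) gives
$\Omega\le\eta a(v)$. On the part of the $j$th block outside the window, (\ref{close}) allows
$\varepsilon=C2^{j/4}\sqrt M/W(M)\le C2^{-j/4}\sigma$. This is much smaller than
$y'_v\asymp M/W(M)$, so $\Omega\le CW(M)$. Summing, we obtain
\begin{equation}\label{upper}
Q(\delta(t_0))\le C(\eta|\phi|^2+\sigma^2)=C(\eta+K^{-2})|\phi|^2 .
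\end{equation}

\step5 \textit{Lower bound for (\ref{energy}).} By (\ref{start}),
\[
\delta(t_0)=\phi+Ab+O\big((K^{-1}+\eta)|\phi|\big),\qquad
b=\int_{t_0}^{\lambda'_N}q'\,dt-\int_{t_0}^{\lambda_N}q\,dt .
\]
At most one of these integrals is non-zero. By balance, the coordinates of $b$ have the same
sign and comparable sizes, so $h(b)\ge c|b|^2$.

If the range of integration corresponds to indices in the window, then $\phi\cdot a=0$ and
(\ref{flat}) give $|\phi\cdot b|\le C\eta|\phi||b|$. Otherwise $|b|\ge cm/W(N)$, and
$|\phi\cdot b|\le\eta|b|^2$ for large $N$. In both cases, for small $\eta$,
\[
Q(\phi+Ab)=Q(\phi)+2\phi\cdot b+h(b)\ge c(|\phi|^2+|b|^2).
\]
Thus $Q(\delta(t_0))\ge c|\phi|^2$ for small $\eta$ and large $K$, which contradicts
(\ref{upper}).
\end{proof}

\subsection{Attraction sets for power weights}
\begin{proof}[Proof of Theorem \ref{power}]
Let $S$ be a clique with $(d-2)(\alpha-1)<1$. The walk can reach a state in which it is at
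some $v\in S$ and the counts on $S$ are $e_v$. From this state the walk on $G[S]$ visits all
$d$ vertices infinitely often with positive probability. This is trivial for $d=2$, and is
\cite[Theorem 1.1(ii)]{BRS} for $d\ge3$. By Lemma \ref{transfer}, $S$ is an attraction set.

Conversely, by Theorems \ref{clique} and \ref{obstr}(a), an attraction set is a clique with
$(d-2)(\alpha-1)\le1$. It remains to show that $\PP(\cE)=0$ on $H$ when $\alpha(d-2)=d-1$
and $w_v(n)=(n+\ell_v)^\alpha$ with $\ell_v\ge1$.

Put $s_n=n+\sum_v\ell_v$ and $\mu_n=(Z_n+\ell)/s_n$. We use the Lyapunov function
$\Psi(\mu)=\log h(\mu^\alpha)$ of \cite{P,BRS}, where powers are taken coordinatewise. On
$\cB_N$, Taylor's formula gives
\[
\Psi(\mu_{n+1})-\Psi(\mu_n)=f_n(I_{n+1})+O(n^{-2}),\qquad
f_n=\frac{2\alpha}{s_n}\Big(\frac{\pi(\mu_n^\alpha)}{\mu_n}-\one\Big).
\]
Here $\pi(a_n)\cdot f_n=2\alpha\chi(\mu_n)/s_n$, where
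$\chi(\mu)=\sum_v(\pi_v(\mu^\alpha)-\mu_v)^2/\mu_v$. On $\cB_N$ the sequence $\Psi(\mu_n)$
is bounded. By Lemma \ref{average} with $\Phi=C/M$, the errors on the dyadic blocks are
a.s.\ summable. Hence $\sum_n\chi(\mu_n)/n<\infty$ a.s.\ on $\cB_N$. For each
$\varepsilon>0$, the times with $\chi(\mu_n)\le\varepsilon$ therefore have logarithmic
density one on $\cB_N$, and by bounded convergence
\[
\PP(\cB_N)\le\limsup_{n\to\infty}\PP\big(\cB_N\cap\{\chi(\mu_n)\le\varepsilon\}\big).
\]
By Lemma \ref{green}, each balanced value of $Z_n$ has probability at most
$Cn^{-\alpha(d-2)}=Cn^{-(d-1)}$. So the right side is at most a constant times the
$(d-1)$-dimensional volume of the compact subset
$\{\min_v\mu_v\ge\kappa/2,\ \chi\le\varepsilon\}$ of the simplex.

The function $\chi$ is real analytic on the open simplex. It is positive wherever some
$\mu_v>1/2$, since always $\pi_v\le1/2$. Its zero set is therefore Lebesgue-null. Letting
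$\varepsilon\to0$ gives $\PP(\cB_N)=0$ for all $N$, and Lemma \ref{balance} gives
$\PP(\cE)=0$.
\end{proof}

\section{Strongly reinforced walks with a prescribed attraction set}
In this section $H=G[S]$ and $\alpha$ are as in Theorem \ref{converse}, and $V=S$.

\subsection{Analysis of the deterministic orbits}
Let the $w_v$ be positive right-continuous step functions on $(0,\infty)$, and put
$F(a)=a\circ Aa$. An \textit{orbit} is a solution of $\dot z=F((w_v(z_v))_v)$. It is
piecewise linear, and all its coordinates increase strictly. We call it \textit{simple} if no
two coordinates cross discontinuities of their weights at the same time.

The weights along a simple orbit form a \textit{staircase}, by which we mean a finite
sequence in $(0,\infty)^V$ whose consecutive terms differ in one coordinate. For a step from
$a$ to $a'$ in the coordinate $v$, define
\begin{equation}\label{shear}
T_{a,a'}\,\eta=\eta+\frac{\eta_v}{(Aa)_v}\,A(a'-a).
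\end{equation}
Since $A_{vv}=0$, this map has determinant $1$. It sends $Aa$ to $Aa'$. For steps in the
same coordinate, $T_{a',a''}T_{a,a'}=T_{a,a''}$; in particular $T_{a',a}=T_{a,a'}^{-1}$.

Let $E_a=\R^V/\R Aa$. The \textit{transport} of a staircase from $a$ to $b$ is the map
$E_a\to E_b$ induced by the product of the maps (\ref{shear}). For $c>0$ we have
$E_{ca}=E_a$, and multiplying a staircase by $c$ does not change its transport.

Transport describes nearby orbits exactly. Suppose that, while the weights are $a$, a second
orbit is displaced from a simple orbit by a small vector $a\circ\eta$. Since we may slide
along $F(a)$, only the class of $\eta$ in $E_a$ matters. At the next discontinuity, say in
the coordinate $v$, the two crossing points differ by $a\circ\hat\eta$, where
$\hat\eta=\eta-\eta_vAa/(Aa)_v$. As $\hat\eta_v=0$, this difference is also
$a'\circ\hat\eta$. Finally, $\hat\eta=T_{a,a'}\eta$ in $E_{a'}$.

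A \textit{loop} at $a$ is a staircase from $a$ to $a$. The following lemma is proved in the
Appendix.

\begin{lemma}\label{scalar}
Let $\gamma$ be a staircase from $a$ to $ca$, where $c>0$. There is a loop $\gamma_0$ at $a$
such that the concatenation of $\gamma$, $c\gamma$ and $c^2\gamma_0$ has transport
$c^{-2/(d-1)}\,\mathrm{Id}$.
\end{lemma}

\subsection{Attraction to a self-similar orbit}
\begin{lemma}\label{follow}
Let $\Gamma>1$, and suppose that $w_v(\Gamma x)=\Gamma^\alpha w_v(x)$ for all $x>0$ and
$v\in V$. Let $p$ be a combination with positive coefficients of the vectors $e_u+e_v$,
$u\sim v$, with each $w_v$ continuous at $p_v$. Suppose that a simple orbit leads from $p$
to $\Gamma p$ and has transport $\Gamma^{-\alpha/(d-1)}\,\mathrm{Id}$. Then $S$ is an
attraction set, for any values $w_v(0)$ and any weights outside $S$.
\end{lemma}
\begin{proof}
Parametrize orbits by the sum of their coordinates, so that the velocity is $\pi(a)$ when
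the weights are $a$. By the discussion above, there is $\varepsilon>0$ with the following
property. If $|\delta|\le2\varepsilon$ and $\sum_v\delta_v=0$, then the orbit from
$p+\delta$ is simple, follows the same staircase, and passes through
\[
\Gamma(p+\nu\delta),\qquad \nu=\Gamma^{\alpha-\alpha/(d-1)-1}\le1 .
\]
The inequality is our assumption on $\alpha$. By scaling, the same holds from
$\Gamma^j(p+\delta)$.

Consider the walk on $H$, and let $\delta_j=\Gamma^{-j}Z_{n_j}-p$, where
$n_j=\lfloor\Gamma^j\sum_vp_v\rfloor$. While the weights are equal to $a$, the walk is an
irreducible Markov chain. Its occupation vector over $n$ steps differs from $n\pi(a)$ by a
martingale with bounded increments plus a bounded term. By Doob's inequality, the difference
stays below $\Gamma^{2j/3}$ for $n_{j+1}$ steps, except with probability
$O(\Gamma^{-j/3})$.

Suppose that $|\delta_j|\le\varepsilon$ and $j$ is large. Apply this estimate successively
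to the finitely many terms of the staircase, using the strong Markov property. The orbits
above are simple, and all their velocities have positive coordinates. So each stretch of
constant weights ends at the same discontinuity as on the orbit, and multiplies the
accumulated error by a bounded factor. Consequently
\[
|\delta_{j+1}|\le|\delta_j|+C\Gamma^{-j/3}
\]
with conditional probability at least $1-C\Gamma^{-j/3}$. Both error terms are summable. If
$j_0$ is large and $|\delta_{j_0}|\le\varepsilon/2$, then with positive probability
$|\delta_j|\le\varepsilon$ for all $j\ge j_0$. Taking $\varepsilon<\min_vp_v$, every vertex
is then visited infinitely often.

Finally, the walk on $G$ can reach such a state. It can go to $S$, follow a fixed path
through all edges of $H$, and insert back-and-forth crossings along the way. Each such
crossing adds $e_u+e_v$, so it can produce the counts $\Gamma^{j_0}p+O(1)$ on $S$, with
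total $n_{j_0}$. Lemma \ref{transfer} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
We construct weights as in Lemma \ref{follow}. Their scaling relation gives
$w_v(x)\asymp x^\alpha$. We put $w_v(0)=1$, and give all vertices outside $S$ the weight
function of one fixed vertex of $S$.

\step1 \textit{Vertex-dependent weights.} By Lemma \ref{scalar} with $c=2$, there is a
staircase $\one=a^0,\ldots,a^m=4\cdot\one$ with transport $4^{-1/(d-1)}\,\mathrm{Id}$. Put
\[
\Gamma=4^{1/\alpha},\qquad p=\frac1{\Gamma-1}\sum_{i=0}^mF(a^i),\qquad p^i=p+\sum_{j<i}F(a^j).
\]
Then $p^{m+1}=\Gamma p$. Define $w_v=a^i_v$ on $[p^i_v,p^{i+1}_v)$ for $0\le i\le m$, and
extend it by $w_v(\Gamma x)=4w_v(x)$. The polygonal line $p^0,\ldots,p^{m+1}$ satisfies the
hypotheses of Lemma \ref{follow}. This proves the first assertion.

\step2 \textit{Realizing a loop with a common weight.} From now on let $H$ be $D$-regular.
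Where the common weight $w$ is constant, an orbit is a line $\theta+\R\one$. We call
$\theta$, taken modulo $\one$, its \textit{offset}. Fix $\theta^0$ such that the $d(d-1)$
differences $\theta^0_u-\theta^0_v$, $u\ne v$, are distinct, and hence non-zero.

A \textit{schedule} is a loop $\one,a^1,\ldots,a^m,\one$ together with durations $t_i>0$.
Its \textit{size} is $\sum_it_i(1+|a^i|)^2$. Put $s^i=a^i-\one$. We claim that if the size
is small and $\theta$ is close to $\theta^0$, then the weight $w\equiv1$ can be modified on
a bounded interval so that the orbit arriving with offset $\theta$ is simple, has the
transport of the loop, and leaves with offset $\theta+\Delta$, where
\begin{equation}\label{steer}
\Delta=-\frac1D\sum_it_i\,A(s^i\circ As^i).
\end{equation}

For each $u$, let $B_u$ be the block made of consecutive pieces of height $a^i_u$ and length
$t_iF_u(a^i)$. Suppose first that a single coordinate $v$ passes through $B_u$ while all
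other weights equal $1$. On the $i$th piece the velocity is $D\one+s^i_ug_v$, where
$g_v=De_v+Ae_v$, and the passage takes time $t_i(Aa^i)_u/D$. So the offset changes by
$b_ug_v$, where
\[
b=\frac1D\sum_it_i\,s^i\circ Aa^i .
\]
The transport of this passage is the identity, since only one weight changes and it returns
to $1$.

Now insert each $B_u$ into $w$, starting at the point $x_0+\theta'_u$, where $x_0$ is large
and
\[
\theta'=\theta+\sum_{(u,v):\,\theta_u<\theta_v}b_ug_v .
\]
Coordinate $v$ meets $B_u$ when the orbit is near $\theta+(x_0+\theta_u-\theta_v)\one$. By
the choice of $\theta^0$, and because the size is small, the passages with $u\ne v$ occur
one at a time. Those with $\theta_u<\theta_v$ come first and turn the offset into $\theta'$.
Next all coordinates enter their own blocks together, and the orbit spends time $t_i$ with
weights $a^i$, for $i=1,\ldots,m$. The remaining single passages follow. The orbit is thus
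simple and has the transport of the loop.

Since $\sum_vg_v=2D\one$, the total change of offset is $\sum_it_iF(a^i)-(Db+Ab)$ modulo
$\one$. Substituting
\[
F(a^i)=D\one+Ds^i+As^i+s^i\circ As^i,\qquad b=\sum_it_i\big(s^i+D^{-1}s^i\circ As^i\big)
\]
gives (\ref{steer}), and proves the claim.

\step3 \textit{Closing the orbit.} For $u\sim v$, go from $\one$ to $\one+e_u/2$, then to
$\one+e_u/2\pm e_v/2$, and back the same way, with all durations equal to $t$. This loop has
trivial transport, and $\Delta=\mp tA(e_u+e_v)/(4D)$. These vectors span $\R^V$, because $H$
is connected and not bipartite and $A$ is invertible. By concatenating such loops we can
realize any small $\Delta$ with trivial transport and size $O(|\Delta|)$.

Take $c>1$ close to $1$, and put $\Gamma=c^{2/\alpha}$. Let $w$ jump from $1$ to $c$ and,
sufficiently far to the right, from $c$ to $c^2$. The orbit arriving with offset $\theta^0$
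keeps an offset close to $\theta^0$. Its coordinates therefore cross both jumps in the same
order, and its staircase consists of some $\gamma$ followed by $c\gamma$.

Further to the right, apply Step 2 with all heights multiplied by $c^2$, which changes only
the speed of orbits. As the schedule, use the loop $\gamma_0$ of Lemma \ref{scalar} with
very small durations, followed by loops of trivial transport that make the final offset
exactly $\Gamma\theta^0$. The required change of offset tends to $0$ as $c\to1$, so the size
can be made as small as Step 2 requires. The total transport is
$\Gamma^{-\alpha/(d-1)}\,\mathrm{Id}$.

All discontinuities of $w$ lie in a bounded interval. Translate them to the middle of
$[P,\Gamma P)$, with $P$ large, and extend $w$ from this interval by
$w(\Gamma x)=c^2w(x)$. The orbit from $p=P\one+\theta^0$ then passes through $\Gamma p$. The
vectors $e_u+e_v$, $u\sim v$, span $\R^V$ and add up to $D\one$, so $p$ is a positive
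combination of them when $P$ is large. Lemma \ref{follow} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{two}]
By Theorem \ref{obstr}(b), an attraction set with more than two vertices contains an odd
cycle. This is impossible in a bipartite graph. In a triangle-free graph it requires at
least five vertices, which Theorem \ref{size} with $k=3$ excludes. Finally, the $5$-cycle is
regular and its eigenvalues $2\cos(2\pi j/5)$ are non-zero, so Theorem \ref{converse}
applies with $\alpha=4/3$.
\end{proof}

\section*{Appendix}
A \textit{root subgroup} of a vector space is a group of maps
$\{\eta\mapsto\eta+t\,\omega(\eta)b:t\in\R\}$, where $b\ne0$ is a vector, $\omega\ne0$ is a
linear form, and $\omega(b)=0$. We use the real case of a theorem of McLaughlin \cite{Mc}:
\textit{an irreducible group of linear maps of a space of finite dimension at least $2$,
generated by root subgroups, is either the special linear group or the symplectic group of a
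non-degenerate alternating form.}

\begin{proof}[Proof of Lemma \ref{scalar}]
The transports of the loops at $a$ form a group $\cH$ acting on $E_a$. Let $\cH_0$ be the
subgroup generated by all root subgroups contained in $\cH$. We first show that $\cH_0$ is
irreducible.

The groups at different base points are conjugate by the transport of a staircase, so we may
choose $a$ freely. Put $\sigma=Aa$ and $f_v=e_v/\sigma_v$. As $A$ is invertible, we may
assume that
\begin{equation}\label{generic}
A_{ux}\sigma_v+\sigma_u-\sigma_x\ne0\qquad\mbox{whenever }u\sim v\sim x,\ u\ne x .
\end{equation}
For $u\sim v$ define
\[
b_{uv}=A(f_u+f_v),\qquad\omega_{uv}(\eta)=(f_v-f_u)\cdot\eta .
\]
Then $\omega_{uv}(\sigma)=\omega_{uv}(b_{uv})=0$. For $u,v,x$ as in (\ref{generic}),
\begin{equation}\label{pair}
\omega_{vx}(b_{uv})=\frac{A_{ux}\sigma_v+\sigma_u-\sigma_x}{\sigma_u\sigma_v\sigma_x}\ne0 .
\end{equation}

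For small $s,t$, consider the loop $a,\ a+se_u,\ a+se_u+te_v,\ a+te_v,\ a$, and put
$\vartheta=st/((\sigma_u+t)(\sigma_v+s))$. Represent a class of $E_a$ by $\eta$ with
$\eta_u=0$. The four maps (\ref{shear}) add to $\eta$, in turn,
\[
0,\qquad\frac{t\eta_v}{\sigma_v+s}\,Ae_v,\qquad-\vartheta\eta_v\,Ae_u,\qquad
-\frac{t(1-\vartheta)\eta_v}{\sigma_v}\,Ae_v .
\]
So the transport of the loop is
$\eta\mapsto\eta-\vartheta\sigma_u\sigma_v\,\omega_{uv}(\eta)\,b_{uv}$. Here $\vartheta$
ranges over a neighbourhood of $0$. Taking powers, we see that $\cH$ contains the root
subgroup of $(b_{uv},\omega_{uv})$.

Since $H$ is connected, the common kernel of the $\omega_{uv}$ is $\R\sigma$. A non-zero
$\cH_0$-invariant subspace of $E_a$ therefore contains some $b_{uv}$. By (\ref{pair}) and
connectedness it contains all of them. They span $\R^V$, because $H$ is not bipartite and
$A$ is invertible. Thus $\cH_0$ is irreducible, and by McLaughlin's theorem it is special
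linear or symplectic.

Return to the given base point, and let $U$ be the transport of $\gamma$. The groups of
loops at $a$ and at $ca$ coincide, so $U$ normalizes $\cH$ and hence $\cH_0$. In the
symplectic case, $U$ therefore multiplies the form by a non-zero constant, and $U^2$
multiplies it by a positive one. In the special linear case, $\det U^2>0$. In both cases
$U^2\in\mu\cH_0$ for some $\mu>0$.

The product of the maps (\ref{shear}) along $\gamma$ has determinant $1$ and sends $Aa$ to
$cAa$. Hence $\det U=1/c$, and $\mu=c^{-2/(d-1)}$. Take for $\gamma_0$ a loop with transport
$\mu U^{-2}$.
\end{proof}

\end{document}
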